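\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lmm}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{Lk}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title[From ping-pong to angle structures]{From ping-pong on the line to angle structures and spectral gaps for scl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Marchand's theorem that a letter-quasimorphism yields angle structures of negative total curvature on admissible surfaces, and hence of Heuer's lower bound of $\frac12$ for stable commutator length.
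After doubling at most one letter, each triangle of a letter-quasimorphism closes up in the free group, and a suitable ping-pong action on the line does not notice the doubling.
The angles are then given by a single formula.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{commutator length} $\cl(g)$ of an element $g$ of a group $G$ is the least number of commutators with product $g$, or $\infty$ if $g\notin[G,G]$.
Its \emph{stable commutator length} is
\[
  \scl(g)\coloneqq\inf_{n\geq1}\frac{\cl(g^n)}{n}.
\]
One can bound $\scl(g)$ from below either by estimating the Euler characteristic of the surfaces bounding powers of $g$ or, following Bavard \cite{bavard}, by finding a quasimorphism that is large on those powers.

Duncan and Howie \cite{dh} took the first route to prove that $\scl(g)\geq\frac12$ for every non-trivial element of a free group; another proof is due to Chen \cite{chen}.
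Heuer \cite{heuer} took the second to extend this bound to right-angled Artin groups.
His tool is a class of maps from $G$ to the set $\A$ of alternating words in the free group $F=F(a,b)$, called \emph{letter-quasimorphisms} (Definition \ref{def:lqm}).

\begin{thm}[Heuer \cite{heuer}]\label{thm:heuer}
If $\Phi:G\to\A$ is a letter-quasimorphism such that $\Phi(g)\neq1$ and $\Phi(g^n)=\Phi(g)^n$ for all $n\geq1$, then $\scl(g)\geq\frac12$.
\end{thm}

Heuer's proof simplifies $\Phi(g)$ by iterating two rewriting maps on $\A$, and its main technical step is to show that these maps preserve the shape of triangles.
Chen and Heuer \cite[\S4]{ch} later attached a \emph{circle quasimorphism} directly to an alternating word of even length.
It imitates a rotation number, although the maps used to define it do not form a group action.
Marchand \cite[Theorem A]{marchand} gave a geometric form of Theorem \ref{thm:heuer}, as a bound on the total curvature of an angle structure.
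He makes the surface transverse, cuts it into stripes and hexagons, corrects the labels on its boundary, unzips the singular leaves, and estimates the curvature of each kind of region.

The purpose of this paper is to give a simpler proof of Marchand's theorem, which comes out in a slightly stronger form.

\begin{thmA}
Let $X$ be a connected $2$-complex, let $g\in\pi_1X$, and let $\Phi:\pi_1X\to\A$ be a letter-quasimorphism such that $\Phi(g)\neq1$ and $\Phi(g^n)=\Phi(g)^n$ for all $n\geq1$.

Then every monotone, disc- and sphere-free admissible surface $\Sigma$ for $g$ carries a non-positively curved angle structure with
\[
  \kappa(\Sigma)\leq-2\pi\,n(\Sigma).
\]
Consequently, $\scl(g)\geq\frac12$.
\end{thmA}

Unlike in \cite{marchand}, the surface need not be incompressible.

The proof rests on two observations.
First, on any one triple $(h,h',hh')$, a letter-quasimorphism looks like the map $\sigma:F\to\A$ that replaces each exponent by its sign (Lemma \ref{lmm:lift}).
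Second, $F$ has a genuine action on $\R$, adapted to the word $\Phi(g)$, in which $p$ and $\sigma(p)$ always move the origin into the same unit interval (Claim \ref{cl:pp}).
Since we have an action, cancellation between words takes care of itself, and the defect estimate reduces to the fact that increasing maps preserve inequalities.
The resulting quasimorphism has defect at most $1$ and takes the value $2n+1$ on $g^n$.
The extra $1$ is exactly what a boundary component costs in the curvature count.
So there is no need for homogenisation, Bavard duality or transversality, and the map from the surface to $X$ is never modified.

Several ingredients are borrowed.
The closest earlier work is that of Chen and Heuer: the idea of a rotation number tailored to an alternating word and insensitive to repeated letters should be credited to them, and we do not claim that the homogenisation of our quasimorphism is new.
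The map $\sigma$ is Heuer's basic example of a letter-quasimorphism \cite[Example 4.2]{heuer}.
Ping-pong goes back to Klein, equation \eqref{eq:euler} is the classical bound on the Euler cocycle (see \cite{ghys}), and summing a quasimorphism over triangles is the easy direction of Bavard duality.
Actions on the line adapted to a word are also used, in a different way, by Chen and Lodha \cite{cl} to bound Euler characteristics.
Our contribution is the combination of Lemma \ref{lmm:lift} with the action of \S\ref{ss:action}, together with the formula \eqref{eq:angle} for the angles.
No result of the papers above is used in the proof.

\subsection*{Outline of the paper}
Admissible surfaces are defined in \S\ref{sec:scl}, letter-quasimorphisms in \S\ref{sec:lqm}, and angle structures in \S\ref{sec:ang}.
These sections are background, apart from Lemma \ref{lmm:lift}.
Theorem A is proved in \S\ref{sec:proof}.

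\section{Admissible surfaces}\label{sec:scl}

Let $X$ be a connected $2$-complex with basepoint $x_0$, and let $\gamma:(S^1,1)\to(X,x_0)$ be a loop representing $g\in\pi_1X$.

\begin{defi}
An \emph{admissible surface} for $g$ is a compact oriented surface $\Sigma$ with maps $f:\Sigma\to X$ and $\partial f:\partial\Sigma\to S^1$ such that $f|_{\partial\Sigma}=\gamma\circ\partial f$.
We write $n_C$ for the degree of $\partial f$ on a boundary component $C$, and $n(\Sigma)\coloneqq\sum_Cn_C$.

The surface is \emph{monotone} if $n_C\geq1$ for all $C$.
It is \emph{disc- and sphere-free} if all its components have non-positive Euler characteristic.
\end{defi}

The definition of $\scl(g)$ in the introduction is equivalent to the topological one used in \cite{marchand}.
That is, $\scl(g)$ is the infimum of $-\chi^-(\Sigma)/2n(\Sigma)$ over admissible surfaces with $n(\Sigma)\geq1$, where $\chi^-$ is the Euler characteristic after discarding discs and spheres \cite[Proposition 2.10]{calegari}.

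\section{Letter-quasimorphisms and signs}\label{sec:lqm}

A \emph{letter} is one of $a^{\pm1},b^{\pm1}$, and its \emph{type} is $a$ or $b$ accordingly.
Every $p\in F$ is uniquely a product of \emph{syllables}
\[
  p=s_1^{k_1}\cdots s_\ell^{k_\ell},\qquad s_j\in\{a,b\},\quad s_j\neq s_{j+1},\quad k_j\in\Z\smallsetminus\{0\}.
\]
We set
\[
  \sigma(p)\coloneqq s_1^{\sign k_1}\cdots s_\ell^{\sign k_\ell},
\]
and note that $\sigma(p^{-1})=\sigma(p)^{-1}$.
The element $p$ is \emph{alternating} if $\sigma(p)=p$, and $\A$ denotes the set of alternating elements.

\begin{defi}[Heuer \cite{heuer}]\label{def:lqm}
A map $\Phi:G\to\A$ is a \emph{letter-quasimorphism} if $\Phi(h^{-1})=\Phi(h)^{-1}$ for all $h\in G$, and each pair $h,h'\in G$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\Phi(hh')=\Phi(h)\Phi(h')$.
\item[(b)] There are reduced expressions
\[
  \Phi(h)=u^{-1}x_1v,\qquad\Phi(h')=v^{-1}x_2w,\qquad\Phi(hh')^{-1}=w^{-1}x_3u,
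\]
where $u,v,w\in\A$, and $x_1,x_2,x_3$ are letters of the same type whose product is again a letter.
\end{enumerate}
\end{defi}

\begin{lmm}[Doubling a letter]\label{lmm:lift}
Let $\Phi:G\to\A$ be a letter-quasimorphism.
For all $h,h'\in G$, there are $p,q\in F$ with
\[
  \sigma(p)=\Phi(h),\qquad\sigma(q)=\Phi(h'),\qquad\sigma(pq)=\Phi(hh').
\]
\end{lmm}

\begin{proof}
In case (a), take $p=\Phi(h)$ and $q=\Phi(h')$.
In case (b), two of the letters $x_i$ are equal and the remaining one is their inverse.
Put $k_i=1$ for the former and $k_i=2$ for the latter, so that $x_1^{k_1}x_2^{k_2}x_3^{k_3}=1$.
Take
\[
  p=u^{-1}x_1^{k_1}v,\qquad q=v^{-1}x_2^{k_2}w,\qquad\text{so that}\qquad(pq)^{-1}=w^{-1}x_3^{k_3}u.
\]
These words arise from the alternating words in (b) by doubling one letter, which $\sigma$ undoes.
\end{proof}

\section{Angle structures}\label{sec:ang}

\begin{defi}[Wise \cite{wise}]
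An \emph{angle structure} on a compact surface $\Sigma$ is a decomposition of $\Sigma$ into polygonal faces, together with a number $\angle c\in\R$ for each corner $c$ of each face.
The \emph{curvatures} of a face $P$ and of a vertex $v$ are
\[
  \kappa(P)\coloneqq2\pi+\sum_{c\text{ in }P}(\angle c-\pi),
  \qquad
  \kappa(v)\coloneqq2\pi-\pi\chi(\lk v)-\sum_{c\text{ at }v}\angle c.
\]
The \emph{total curvature} $\kappa(\Sigma)$ is the sum of these numbers over all faces and vertices.
The structure is \emph{non-positively curved} if none of them is positive.
\end{defi}

As in \cite{marchand}, angles may have either sign.
The link $\lk v$ is an arc if $v\in\partial\Sigma$, and a circle otherwise.

\begin{prop}[Gauss--Bonnet]\label{prop:gb}
Every angle structure has $\kappa(\Sigma)=2\pi\chi(\Sigma)$.
\end{prop}

\begin{proof}
Let $N_i$ be the number of $i$-cells and $N$ the number of corners.
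The links have $2N_1$ vertices and $N$ edges in all.
The angles cancel in $\kappa(\Sigma)$, leaving $(2\pi N_2-\pi N)+2\pi N_0-\pi(2N_1-N)=2\pi\chi(\Sigma)$.
\end{proof}

\section{From ping-pong to angle structures}\label{sec:proof}

We first check that the curvature bound in Theorem A implies its last assertion.
As every group is the fundamental group of a $2$-complex, this also gives Theorem \ref{thm:heuer}.

\begin{cor}
Under the hypotheses of Theorem A, we have $\cl(g^n)\geq\frac{n+1}{2}$ for all $n\geq1$, and hence $\scl(g)\geq\frac12$.
\end{cor}

\begin{proof}
Since $\Phi(1)=\Phi(1)^{-1}$, we have $\Phi(1)=1\neq\Phi(g^n)$, so $g^n\neq1$.
If $g^n$ is a product of $k$ commutators, then $k\geq1$, and there is an admissible surface of genus $k$ with one boundary component, of degree $n$.
The curvature bound and Proposition \ref{prop:gb} give $1-2k\leq-n$.
\end{proof}

We now construct the angle structure of Theorem A.
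Put $G\coloneqq\pi_1X$ and $z\coloneqq\Phi(g)$.

\subsection{An action on the line}\label{ss:action}

The word $z$ has even length.
Indeed, write $z=cyc^{-1}$ as a reduced word with $y\neq1$ cyclically reduced.
Then $\Phi(g^2)=cy^2c^{-1}$ is reduced, alternating and of even length, so its first and last letters have different types.
These are also the first and last letters of the alternating word $z$.

Spell $z=z_0\cdots z_{m-1}$, and define $z_i$ for all $i\in\Z$ by $z_{i+m}=z_i$.
As $m$ is even, the types of the letters $z_i$ alternate along all of $\Z$.

Fix an increasing homeomorphism $H$ of $[-\frac12,\frac32]$ with $H(0)>1$.
Let the letter $z_i$ act on the interval $[i-\frac12,i+\frac32]$ by
\[
  t\cdot z_i\coloneqq H(t-i)+i,
\]
and let $z_i^{-1}$ act there by the inverse map.
The intervals with $z_i$ of type $a$ tile $\R$, and so do those with $z_i$ of type $b$.
We have therefore defined two increasing homeomorphisms $a$ and $b$ of $\R$, and hence a right action of $F$.
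It commutes with the translation $t\mapsto t+m$.

Because $H(0)>1$, the map $H$ sends $[0,\frac32)$ into $(1,\frac32)$, and $H^{-1}$ sends $(-\frac12,1]$ into $(-\frac12,0)$.
Iterating gives the ping-pong rule
\begin{equation}\label{eq:pp}
  [i,i+1]\cdot z_i^k\subseteq
  \begin{cases}
    (i+1,\,i+2)&\text{if }k>0,\\
    (i-1,\,i)&\text{if }k<0.
  \end{cases}
\end{equation}
For $p\in F$, we count the periods by which $p$ moves the origin:
\[
  r(p)\coloneqq\left\lfloor\frac{0\cdot p}{m}\right\rfloor.
\]

\begin{claim}\label{cl:pp}
We have $r\circ\sigma=r$.
Moreover, $r(z^n)=n$ and $r(z^{-n})=-n-1$ for all $n\geq1$.
\end{claim}

\begin{proof}
Let $p\neq1$, and apply its syllables to $0$ one at a time.
Choose $i\in\{-1,0\}$ so that the first syllable is a power of $z_i$; in both cases $0\in[i,i+1]$.
By \eqref{eq:pp}, this syllable moves $0$ into $(j,j+1)$, where $j=i\pm1$ is determined by $i$ and the sign of the exponent.
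As $z_j$ and $z_i$ have different types, the next syllable is a power of $z_j$, and \eqref{eq:pp} applies again.
By induction, $0\cdot p$ and $0\cdot\sigma(p)$ lie strictly between the same two consecutive integers.
Thus $r(p)=r(\sigma(p))$.

For $z^n=z_0z_1\cdots z_{nm-1}$, we start from $[0,1]$ and every step goes to the right, so $0\cdot z^n\in(nm,nm+1)$.
For $z^{-n}=z_{-1}^{-1}z_{-2}^{-1}\cdots z_{-nm}^{-1}$, we start from $[-1,0]$ and every step goes to the left, so $0\cdot z^{-n}\in(-nm-1,-nm)$.
\end{proof}

\subsection{The quasimorphism}

Define $\phi:G\to\Z$ by
\[
  \phi(h)\coloneqq r\bigl(\Phi(h)\bigr)-r\bigl(\Phi(h)^{-1}\bigr).
\]

\begin{claim}\label{cl:qm}
For all $h,h'\in G$ and $n\geq1$,
\[
  \phi(h^{-1})=-\phi(h),\qquad\phi(g^n)=2n+1,\qquad\left|\phi(hh')-\phi(h)-\phi(h')\right|\leq1.
\]
\end{claim}

\begin{proof}
The first identity holds because $\Phi(h^{-1})=\Phi(h)^{-1}$.
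The second follows from Claim \ref{cl:pp}, since $\Phi(g^n)=z^n$.

For any $p,q\in F$, we have $m\,r(p)\leq0\cdot p<m\,r(p)+m$.
Applying $q$, which is increasing and commutes with translation by $m$, gives
\[
  (0\cdot q)+m\,r(p)\ \leq\ 0\cdot pq\ <\ (0\cdot q)+m\,r(p)+m.
\]
Hence
\begin{equation}\label{eq:euler}
  \delta(p,q)\coloneqq r(pq)-r(p)-r(q)\in\{0,1\}.
\end{equation}
Now take $p,q$ as in Lemma \ref{lmm:lift}.
Since $r\circ\sigma=r$ and $\sigma$ commutes with inversion,
\[
  \phi(hh')-\phi(h)-\phi(h')=\delta(p,q)-\delta(q^{-1},p^{-1})\in\{-1,0,1\}.\qedhere
\]
\end{proof}

\begin{rmk}
A reader interested only in Theorem \ref{thm:heuer} can stop here.
If $g^n$ is a product of $k$ commutators, then $k\geq1$ because $\phi(1)=0$, and $g^n$ is a product of $4k$ elements whose values under $\phi$ add up to $0$.
So $2n+1=\phi(g^n)\leq4k-1$.
\end{rmk}

\subsection{Choosing the angles}

Both $\kappa(\Sigma)$ and $n(\Sigma)$ are additive over components, so we may assume that $\Sigma$ is connected, say of genus $k$ with $d$ boundary components.

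If $d=0$, then $n(\Sigma)=0$ and $k\geq1$.
Use the standard $4k$-gon, with all angles equal to $\pi/(2k)$.
Its single vertex has curvature $0$ and its face has curvature $4\pi(1-k)\leq0$, as required.

Suppose that $d\geq1$.
On each boundary component $C$, the map $\partial f$ has positive degree, so we can pick $v_C\in C$ with $\partial f(v_C)=1$.
Triangulate $\Sigma$ with the points $v_C$ as its only vertices, allowing loops and multiple edges.
To do so, present $\Sigma$ as a polygon with boundary word
\[
  [\alpha_1,\beta_1]\cdots[\alpha_k,\beta_k]\;C_1\;(\tau_2C_2\tau_2^{-1})\cdots(\tau_dC_d\tau_d^{-1}),
\]
which has at least four sides because $\Sigma$ is not a disc, and cut it along diagonals.

All vertices map to $x_0$, so each oriented edge $e$ maps under $f$ to a loop representing an element of $G$.
Write $\phi(e)$ for the value of $\phi$ on this element.
By Claim \ref{cl:qm}, reversing $e$ changes the sign of $\phi(e)$, and a boundary edge $C$ has $\phi(C)=\phi(g^{n_C})=2n_C+1$.

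Orient the boundary of each triangle using the orientation of $\Sigma$.
To the corner $c$ between two consecutive sides $e$ and $e'$, assign the angle
\begin{equation}\label{eq:angle}
  \angle c\coloneqq\frac{\pi}{2}\bigl(\phi(e)+\phi(e')\bigr).
\end{equation}

\subsection{Computing the curvature}

The sides of a triangle $P$ represent elements of the form $h$, $h'$ and $(hh')^{-1}$, and each side belongs to two of its corners.
So Claim \ref{cl:qm} gives
\[
  \kappa(P)=\pi\bigl(\phi(h)+\phi(h')-\phi(hh')\bigr)-\pi\leq0.
\]

Next, add up the angles at a vertex $v_C$.
Each end of an interior edge at $v_C$ separates two corners.
The edge receives opposite orientations from its two sides, so its two contributions to the sum cancel.
What remains is the contribution of the two ends of $C$, each equal to $\frac{\pi}{2}(2n_C+1)$.
Hence
\[
  \kappa(v_C)=\pi-\pi(2n_C+1)=-2\pi n_C.
\]
The angle structure is therefore non-positively curved, and
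\[
  \kappa(\Sigma)\leq\sum_C\kappa(v_C)=-2\pi\,n(\Sigma).
\]
This proves Theorem A.\qed

\end{document}
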